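# The center transversal theorem for hyperplanes: sharp bounds up to dimension four and the correct tower height in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $d\ge3$, every family of $N$ hyperplanes in $\mathbb R^d$ has a point $q$ such that each halfspace containing $q$ contains all vertices of some $\Omega(\log^{(d-2)}N)$ of the hyperplanes. This strengthens the center transversal theorem of Dujmović and Langerman, and it improves quadratically on the bound obtainable from later work. The order is optimal for $d=3,4$, and we prove that the number of logarithms is optimal for every $d$. In the plane we improve the centerpoint bound $\sqrt{N/3}$ to $\lceil\sqrt{N/2}\,\rceil$, which is optimal to within an additive $1$.

## 1. Introduction

Logarithms are to base 2, and $\log^{(j)}$ is the $j$-fold iterated logarithm. Put $\operatorname{twr}_1(x)=x$ and $\operatorname{twr}_{j+1}(x)=2^{\operatorname{twr}_j(x)}$.

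Let $A$ be a finite family of hyperplanes in $\mathbb R^d$. A *vertex* of $A$ is a point that is the unique common point of some $d$ members. Let $V(A)$ be the set of vertices. For $h\subseteq\mathbb R^d$ put
$$\mu_A(h)=\max\{|B|:B\subseteq A,\ V(B)\subseteq h\}.$$

For $1\le k\le d$, let $Q_{d,k}(N)$ be the largest $n$ with the following property. For any families $A_1,\dots,A_k$ of $N$ hyperplanes each, there is a $(k-1)$-flat $\pi$ such that $\mu_{A_i}(h)\ge n$ for every $i$ and every closed halfspace $h\supseteq\pi$. Thus $k=1$ is the centerpoint problem and $k=d$ is the ham-sandwich problem.

A family is *one-sided* if its vertices all lie in $\{x_d\ge0\}$ or all lie in $\{x_d\le0\}$. Let $\mathrm{OSH}_d(n)$ be the least $N$ such that any $N$ hyperplanes in general position in $\mathbb R^d$ include a one-sided subfamily of size $n$.

Throughout, write $L=\log^{(d-2)}N$.

### Previous results

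- Dujmović and Langerman [DL] proved that $Q_{d,k}(N)\to\infty$. Their bound iterates hypergraph Ramsey numbers and gives a $(d-1)(d-k+1)$-fold iterated logarithm. In the plane they proved the tight bound $Q_{2,2}(N)\ge\sqrt N$, and also $Q_{2,1}(N)\ge\sqrt{N/3}$.

- Conlon, Fox, Pach, Sudakov and Suk [CFPSS] proved $\mathrm{OSH}_d(n)\le\operatorname{twr}_{d-1}(O(n^2\log n))$ for $d\ge3$. With [DL] this gives $Q_{d,d}(N)=\Omega(\sqrt{L/\log L})$. Their argument adapts to the other values of $k$, and I take this as the best previous bound for all $k$. Suk [S] improved the off-diagonal version of their estimate.

- Eliáš and Matoušek [EM] proved $\mathrm{OSH}_3(n)\ge2^{\Omega(n)}$ and $\mathrm{OSH}_4(n)\ge2^{2^{\Omega(n)}}$. They transferred these bounds to the ham-sandwich problem and asked for the growth rate of $\mathrm{OSH}_d$. For $d\ge5$ I know of no previous lower bound beyond doubly exponential. The approach of [EM] goes through higher-order Erdős–Szekeres numbers, whose tower height they leave open; see also [CP]. The taller towers in [CFPSS, EMRS] concern other Ramsey functions.

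### New results

**Theorem 1.** Let $d\ge3$. There are $c_d,C_d>0$ such that the following hold for all large $N$ and all $1\le k\le d$.

(a) Every family $A$ of $N$ hyperplanes in $\mathbb R^d$ has a point $q$ such that $\mu_A(h)\ge c_dL$ for every closed halfspace $h\ni q$.

(b) $c_dL\le Q_{d,k}(N)\le L^{C_d}$.

(c) $Q_{3,k}(N)=\Theta(\log N)$ and $Q_{4,k}(N)=\Theta(\log\log N)$.

**Theorem 2.** For every $d\ge3$ there are $c_d,C_d>0$ such that, for large $n$,
$$\operatorname{twr}_{d-1}(n^{c_d})\le \mathrm{OSH}_d(n)\le\operatorname{twr}_{d-1}(C_dn).$$
Together with [EM], this gives $\mathrm{OSH}_3(n)=2^{\Theta(n)}$ and $\mathrm{OSH}_4(n)=2^{2^{\Theta(n)}}$.

**Theorem 3.** For every $N\ge1$,
$$\lceil\sqrt{N/2}\,\rceil\le Q_{2,1}(N)\le\lceil\sqrt{N/2}\,\rceil+1.$$
The lower bound is attained whenever $N=2m(m-1)$ with $m\ge2$.

The lower bounds on $Q_{d,k}$ need no general position assumption. For $d\ge5$ we determine the number of logarithms, but not the exponent of $L$.

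## 2. Preliminaries

We use Helly's theorem and the following published results.

**(ES1)** [ES] A sequence of distinct reals whose longest increasing and decreasing subsequences have lengths $a$ and $b$ has at most $ab$ terms.

As in [DL], it follows that a generic family $A$ of lines and a halfplane $h$ satisfy
$$|A|\le\mu_A(h)\,\mu_A(\mathbb R^2\setminus h).\tag{1}$$
To see this, make $\partial h$ vertical, order the lines by slope, and read off their intercepts on $\partial h$.

**(ES2)** [ES] Let $r,b\ge2$ be integers. Any $\binom{r+b-4}{r-2}+1$ planar points with distinct abscissae, no three collinear, include $r$ points on a convex graph or $b$ points on a concave graph.

**(ST)** [BV, Theorem 1] Let $X_1,\dots,X_m\subset\mathbb R^2$, $m\ge2$, be disjoint finite sets whose union has no three collinear points. There are $Y_i\subseteq X_i$ with $|Y_i|\ge2^{-400}m^{-4}|X_i|$ such that the orientation of a triple taken from three distinct sets $Y_i$ depends only on those sets.

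**(SA)** [APPRS]; see [CFPSS, Theorem 1.1] for the ordered form. Colour the pairs $i<j$ of a sequence of points $z_i\in\mathbb R^D$ according to the signs of boundedly many polynomials of bounded degree in $(z_i,z_j)$. There is an integer $C$, depending only on $D$ and these bounds, such that any $t^C$ terms include $t$ terms whose pairs all have the same colour, for every $t\ge2$. The multicolour form follows by iterating the two-colour form.

### Reduction to covers

Let $N_d(n)$ be the least $N$ with the following property. For every family $A$ of $N$ hyperplanes and every finite cover of $\mathbb R^d$ by closed halfspaces, some $h$ in the cover has $\mu_A(h)\ge n$. Clearly $\mathrm{OSH}_d(n)\le N_d(n)$.

When bounding $N_d(n)$ we may make two assumptions.

First, the cover has at most $d+1$ members. This is Helly's theorem applied to the complements.

Second, for a fixed cover, $A$ is generic. Indeed, approximate $A$ by generic families. Along a subsequence, the same halfspace and the same $n$ indices work. Every vertex of the limiting subfamily is a limit of vertices, so it lies in that closed halfspace.

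**Lemma 4.** If $|A|\ge N_d(n)$, there is a point $q$ with $\mu_A(h)\ge n$ for every closed halfspace $h\ni q$.

*Proof.* Call a closed halfspace *light* if $\mu_A(h)<n$, and suppose every point lies in a light halfspace. A closed halfspace can be enlarged slightly without gaining a vertex, so the interiors of the light halfspaces cover $\mathbb R^d$.

Take a simplex containing $V(A)$ in its interior. By compactness, finitely many light halfspaces cover it. The outer closed halfspaces of its facets contain no vertices, so they are light too. We obtain a finite cover of $\mathbb R^d$ by light halfspaces, a contradiction. ∎

## 3. The plane: proof of Theorem 3

**Lower bound.** By Lemma 4 it suffices to prove the following: if finitely many closed halfplanes cover the plane and each has $\mu_A\le m$, then $|A|\le2m^2$.

If two of them cover the plane, (1) gives $|A|\le m^2$. Otherwise take a minimal cover $h_i=\{x:\langle u_i,x\rangle\ge c_i\}$, $i\in\mathbb Z_3$. By minimality the $u_i$ are not all parallel. By Farkas' lemma and minimality we may rescale so that $\sum u_i=0$ and $\sum c_i\le0$.

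Increase $c_1$ until $\sum c_i=0$. This shrinks $h_1$, preserves the cover, and makes the boundary lines concurrent. After an affine map we may assume that all $c_i=0$ and that $u_i$ is the unit vector at angle $120^\circ i$. We may also assume that $A$ is generic.

Write each line as $\{x:\langle p,x\rangle=1\}$. Let $S_i$ consist of the lines whose vector $p$ has angle between $120^\circ i$ and $120^\circ i+60^\circ$. Put
$$a_i=\mu_{S_i}(h_i),\qquad b_i=\mu_{S_i}(h_{i+1}).$$
For a line of $S_i$, the vector $p$ is a positive combination of $u_i$ and $u_{i+1}$. The line therefore lies in $h_i\cup h_{i+1}$, and (1) gives $|S_i|\le a_ib_i$.

Now take one line from $S_i$ and one from $S_{i+1}$, with vectors $p$ and $p'$. The angle from $p$ to $p'$ is less than $180^\circ$ and contains $u_{i+1}$. Hence $u_{i+1}=\lambda p+\lambda'p'$ with $\lambda,\lambda'>0$. The intersection point $x$ of the two lines satisfies $\langle u_{i+1},x\rangle=\lambda+\lambda'>0$.

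So the subfamilies witnessing $b_i$ and $a_{i+1}$ can be united, and $b_i+a_{i+1}\le m$. Therefore
$$\sum_i|S_i|\le\sum_i a_i(m-a_{i+1})=m^2-\frac{\prod_i a_i+\prod_i(m-a_i)}{m}\le m^2.$$
By reflection, the other three sectors also account for at most $m^2$ lines. Thus $|A|\le2m^2$.

**Upper bound.** The halfplanes $h_1=\{x\ge0\}$, $h_2=\{y\ge0\}$, $h_3=\{x+y\le0\}$ cover the plane. Let
$$\ell(x)=(1-x)/3,\qquad \ell'(x)=-(1+2x)/3.$$
For small $\varepsilon>0$, form two bundles of lines by adding to $\ell$ and to $\ell'$ each of the functions
$$\varepsilon i(x-4)+\varepsilon^2j\left(x+\tfrac15\right),\qquad 1\le i\le m,\quad 1\le j\le m-1.$$
The vertices of these $2m(m-1)$ lines are located as follows.

| Pair of lines | Vertex is near | Halfplanes containing it |
|---|---|---|
| first bundle, different $i$ | $(4,-1)$ | $h_1$ only |
| second bundle, different $i$ | $(4,-3)$ | $h_1$ only |
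| first bundle, same $i$ | $(-1/5,\,2/5)$ | $h_2$ only |
| second bundle, same $i$ | $(-1/5,\,-1/5)$ | $h_3$ only |
| different bundles | $(-2,1)$ | $h_2$ and $h_3$ only |

A subfamily with all vertices in $h_1$ lies in one bundle and has distinct values of $i$. A subfamily with all vertices in $h_2$, or all in $h_3$, has at most $m-1$ lines from one bundle and at most one from the other. So each of the three halfplanes has $\mu\le m$.

Every point lies in one of them, so $Q_{2,1}(N)\le m$ whenever $N\le2m(m-1)$. Both remaining assertions of Theorem 3 follow. ∎

## 4. A cups–caps theorem for two functions

Let $X\subset\mathbb R$ be finite. Call $f:X\to\mathbb R$ *generic* if no three points of its graph are collinear. Given generic $f$ and $g$, colour a triple of $X$ *red* if $f$ and $g$ are both convex or both concave on it. Colour it *blue* otherwise. A set is red, or blue, if all its triples are.

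For reals $r,b>1$, let $R(r,b)$ be the least $N$ such that $|X|\ge N$ forces a red set of size at least $r$ or a blue set of size at least $b$.

**Proposition 5.** $\log R(r,b)=O(\sqrt{rb})$.

We show that, at polynomial cost, either one function becomes convex or concave, or the colouring acquires a product structure. Assembling homogeneous sets from blocks is an idea also used in [S].

A *$t$-system* is a sequence of $t$ blocks $Y_1<\dots<Y_t$, each a $t$-element subset of $X$. A *subsystem* is obtained by discarding blocks and shrinking the remaining ones.

Write $s(x,y)=(f(y)-f(x))/(y-x)$. Let $y,y'$ lie in one block and $z$ in another. Call $\{y,y'\}$ *steep for $z$* if $s(y,y')>s(y,z)$, and *flat for $z$* otherwise. Then
$$\{y,y'\}\text{ is steep for }z\iff
\begin{cases}f\text{ is concave on }\{y,y',z\},& z>y,y',\\ f\text{ is convex on }\{y,y',z\},& z<y,y'.\end{cases}\tag{2}$$
In particular, the definition is symmetric in $y$ and $y'$.

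A system is *$f$-pure* if both of the following hold.

1. For triples meeting three blocks, whether $f$ is convex depends only on the blocks.
2. Either every pair within a block is steep for every point of every other block, or every such pair is flat for every such point.

Purity passes to subsystems.

**Lemma 6.** There is an absolute integer $K$ with the following property. For $t\ge2$ and generic $f$, every $t^K$-system contains either $t$ points on which $f$ is convex or concave, or an $f$-pure $t$-subsystem.

*Proof.* Put $M=5t^C$, where $C$ is the constant for the application of (SA) below. Keep $M$ blocks and apply (ST) to the graphs of $f$ over them. If $K$ is large enough, we obtain blocks $Y_1<\dots<Y_M$ of size at least $t^2$ that satisfy condition 1. Choose $p_i\in Y_i$.

For fixed $i$, order the indices $j\ne i$ by the value of $s(p_i,p_j)$, and call this order $\prec_i$. By condition 1,
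$$j\prec_i j'\ \Longrightarrow\ s(y,z)<s(y,z')\quad\text{for all }y\in Y_i,\ z\in Y_j,\ z'\in Y_{j'}.\tag{3}$$

Call $j$ *low for $i$* if $Y_i$ has a $t$-subset all of whose pairs are steep for $p_j$. Otherwise call $j$ *high for $i$*. By (3), the low indices form an initial segment of $\prec_i$.

Apply (ES1) to the sequence $(s(y,p_j))_{y\in Y_i}$. By (2), the pairs of a monotone subsequence are all steep for $p_j$ or all flat for $p_j$. So if $j$ is high for $i$, then $Y_i$ has a $t$-subset all of whose pairs are flat for $p_j$.

Call the $\prec_i$-largest low index and the $\prec_i$-smallest high index, when they exist, *exceptional for $i$*. Let $U_i\subseteq Y_i$ be a steep $t$-subset for the former, and $W_i\subseteq Y_i$ a flat $t$-subset for the latter. By (3):

- every pair in $U_i$ is steep for every point of $Y_j$, if $j$ is low and not exceptional for $i$;
- every pair in $W_i$ is flat for every point of $Y_j$, if $j$ is high and not exceptional for $i$.

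The graph joining each $i$ to its exceptional indices has at most $2M$ edges. By Turán's theorem it has an independent set $I$ of size $M/5=t^C$.

Choose reals $\gamma_i$ such that $j$ is low for $i$ exactly when $s(p_i,p_j)<\gamma_i$. Colour each pair $i<j$ in $I$ by recording whether $j$ is low for $i$ and whether $i$ is low for $j$. This colouring is determined by two quadratic inequalities in the points $(p_i,f(p_i),\gamma_i)\in\mathbb R^3$. By (SA) there is a monochromatic $J\subseteq I$ of size $t$.

If the colour is (low, low), the sets $U_i$, $i\in J$, form a pure system. If it is (high, high), the sets $W_i$ do. In the two remaining cases, for all $i<j<k$ in $J$, the number $\gamma_j$ separates $s(p_i,p_j)$ from $s(p_j,p_k)$, always in the same direction. Then $f$ is convex or concave on $\{p_j:j\in J\}$. ∎

*Proof of Proposition 5.* If $\min(r,b)\le2$, then $R(r,b)\le2$. Let $r,b>2$ and put
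$$E=\binom{\lceil r\rceil+\lceil b\rceil-4}{\lceil r\rceil-2}+1,\qquad t=\max\{E,\ R(\sqrt r,b),\ R(r,\sqrt b)\}.$$
We claim that $R(r,b)\le t^{D}$, where $D=2K^2$.

Split $t^D$ points into a $t^{K^2}$-system. Apply Lemma 6 to $f$ with parameter $t^K$. If this gives a pure system, apply the lemma to that system and $g$ with parameter $t$.

Suppose one of the functions is convex or concave on $t$ points. Then (ES2), applied to the other function, gives a red set of size $\lceil r\rceil$ or a blue set of size $\lceil b\rceil$.

Otherwise we have a $t$-system that is pure for both functions. By (2), all triples meeting exactly two blocks have the same colour. This colour is red if both functions are steep or both are flat, and blue otherwise. Suppose it is red; the other case is symmetric.

Assume there is no blue set of size at least $b$. Then each block contains a red set of size at least $\sqrt r$. So does a set consisting of one point from each block. By condition 1, the latter red set selects at least $\sqrt r$ blocks such that every triple meeting three of them is red. The union of the red sets inside these blocks is red and has size at least $r$. This proves the claim.

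Vandermonde's identity gives
$$E-1=\sum_j\binom{\lceil r\rceil-2}{j}\binom{\lceil b\rceil-2}{j}\le\sum_j\frac{(rb)^j}{j!^2}\le \exp(2\sqrt{rb}),$$
so $\log E\le4\sqrt{rb}$. Writing $\tau=\log R$, we have shown that
$$\tau(r,b)\le D\max\{4\sqrt{rb},\ \tau(\sqrt r,b),\ \tau(r,\sqrt b)\}.\tag{4}$$

Define $\psi(x)=\sqrt x$ for $1<x\le2$, and $\psi(x)=\max\{\sqrt x,\,D\psi(\sqrt x)\}$ for $x>2$. Induct on the total number of square roots needed to bring $r$ and $b$ into $(1,2]$. Then (4) gives
$$\tau(r,b)\le4D\,\psi(r)\psi(b).$$

Finally, let $B\ge1$ bound $\psi$ on $(1,D^4]$. For $x>D^4$ we have $DBx^{1/4}\le B\sqrt x$. By induction, $\psi(x)\le B\sqrt x$ for all $x>1$. Hence $\tau(r,b)\le4DB^2\sqrt{rb}$. ∎

## 5. Centerpoints in dimension at least three

**Proposition 7.** For $n\ge d\ge3$, we have $N_d(n)\le\operatorname{twr}_{d-1}(C_dn)$.

*Proof for $d=3$.* Fix a cover by at most four closed halfspaces, and a generic family of planes. By Helly's theorem in dimension one, every line is covered by two of the halfspaces.

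Colour each pair of planes by the first pair of halfspaces, in some fixed order, that covers their intersection line. By quantifier elimination, this colouring is semialgebraic in the coefficients of the planes, with complexity bounded by an absolute constant. By (SA), any $R(n,n)^{C}$ planes include a subfamily $B$ of size $R(n,n)$ whose intersection lines all lie in the union of the same two halfspaces $h,h'$. In particular, $V(B)\subseteq h\cup h'$.

Choose coordinates with $h=\{x_3\ge0\}$. By genericity, the planes of $B$ can be written as
$$x_1+t\,x_2+f(t)\,x_3=g(t),\qquad t\in X,$$
with $f,g$ generic. By Cramer's rule, the vertex of the planes indexed by $t_1,t_2,t_3$ has
$$x_3=\frac{\det(1,t_i,g(t_i))_{i\le3}}{\det(1,t_i,f(t_i))_{i\le3}}.$$
This is positive for red triples and negative for blue triples.

So some $n$ planes of $B$ have all their vertices in $h$, or all outside $h$ and therefore in $h'$. By Proposition 5, $N_3(n)\le R(n,n)^C\le2^{O(n)}$.

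*Proof for $d\ge4$.* We use the Erdős–Rado argument with sign-pattern counting, as in [CFPSS]. Put $M=N_{d-1}(n)$. Fix a cover by at most $d+1$ closed halfspaces, and a generic family $A$.

Choose $H_1,\dots,H_{M+1}$ successively from a reservoir, initially $A$. After removing $H_i$, where $i\le M$, classify the remaining members $H$ of the reservoir as follows. For every line $\ell$ cut out by $d-1$ of $H_1,\dots,H_i$, record which halfspaces of the cover contain the point $\ell\cap H$. Keep only the largest class.

Suppose $\ell=p+\mathbb Ru$, $H=\{\langle a,x\rangle=\beta\}$ and $h=\{\langle w,x\rangle\ge c\}$. Then $\ell\cap H\in h$ exactly when
$$\frac{(\langle w,p\rangle-c)\langle a,u\rangle+(\beta-\langle a,p\rangle)\langle w,u\rangle}{\langle a,u\rangle}\ge0.$$
So the class of $H$ is determined by the signs of $O_d(M^{d-1})$ linear forms in $(a,\beta)\in\mathbb R^{d+1}$. There are therefore at most $M^{C}$ classes, with $C=C(d)$. The selection can be completed if $|A|\ge(2M^C)^M$.

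Inside $H_{M+1}\cong\mathbb R^{d-1}$, consider the $M$ hyperplanes $H_i\cap H_{M+1}$ and the induced cover. By the choice of $M$, there are $n$ indices and a halfspace $h$ of the cover such that
$$H_{i_1}\cap\dots\cap H_{i_{d-1}}\cap H_{M+1}\in h$$
for any $i_1<\dots<i_{d-1}$ among these indices. By construction, this remains true when $H_{M+1}$ is replaced by any $H_j$ with $j>i_{d-1}$. So these $n$ hyperplanes have all their vertices in $h$.

Thus $N_d(n)\le2^{O_d(M\log M)}$, and induction on $d$ completes the proof. ∎

Proposition 7 gives the upper bound in Theorem 2. With Lemma 4 it gives Theorem 1(a). For the lower bound in Theorem 1(b), take a point $q_i$ as in (a) for each $A_i$, and let $\pi$ be any $(k-1)$-flat containing $q_1,\dots,q_k$.

## 6. Arrangements with no large one-sided subfamily

We use the stepped-up point sets of Eliáš, Matoušek, Roldán-Pensado and Safernová [EMRS], a geometric form of the Erdős–Hajnal construction. We prove a different Ramsey property of these sets, and then encode that property by hyperplanes.

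Call a sequence $P=(p_1,\dots,p_M)$ in $\mathbb R^e$ *generic* if any $e+1$ terms are affinely independent, and any $e$ terms have affinely independent projections to the first $e-1$ coordinates.

For an $e$-set $S$ of indices, let $F_S$ be the unique affine function that vanishes at $p_i$ for all $i\in S$ and has coefficient $1$ on $x_e$. An index $j\notin S$ is *above* $S$ if $F_S(p_j)>0$, and *below* $S$ if $F_S(p_j)<0$.

For an $(e+1)$-set $T$ there are unique reals $\lambda_i$, $i\in T$, with
$$\sum_{i\in T}\lambda_i=0,\qquad \sum_{i\in T}\lambda_ip_i=(0,\dots,0,1).\tag{5}$$
Evaluating $\sum_i\lambda_iF_{T\setminus\{j\}}(p_i)$ gives
$$\lambda_jF_{T\setminus\{j\}}(p_j)=1\qquad(j\in T).\tag{6}$$
The $\lambda_j$ are therefore nonzero and sum to zero. So every $T$ has a member that is above the rest and a member that is below the rest.

We track two parameters.

- A subsequence is *uniform* if, in one of its two reading directions, every term is above every $e$-set of preceding terms, or every term is below every such set. Let $u(P)$ be the greatest length of a uniform subsequence.
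- Let $a(P)$ be the greatest length of a subsequence on which some nonzero affine function is alternately $\ge0$ and $\le0$.

**Lemma 8.** For all integers $e,K\ge1$ there are $K',C$ with the following property. If $P$ is a generic sequence of $M$ points in $\mathbb R^e$ with $a(P)\le K$, then there is a generic sequence $P'$ of $2^M$ points in $\mathbb R^{e+1}$ with
$$a(P')\le K',\qquad u(P')\le(u(P)+1)^C.$$

*Proof.* Order the words $\alpha\in\{0,1\}^M$ lexicographically. For small $\varepsilon>0$, put
$$q_\alpha=\sum_{i=1}^M\alpha_i\varepsilon^i(1,p_i).$$
The sequence $P'$ will be a sufficiently small generic perturbation of $(q_\alpha)$.

**Step 1: bounding $a(P')$.** Let $G=c+\Lambda$ be a nonzero affine function on $\mathbb R^{e+1}$, with $\Lambda$ linear. The case $\Lambda=0$ is trivial, so normalize $\|\Lambda\|=1$ and put $f(x)=\Lambda(1,x)$.

By genericity and compactness there is $\eta>0$, depending only on $P$, such that $|f(p_i)|<\eta$ for at most $e$ indices $i$. Call these indices *irregular* and the others *regular*. Choose $\varepsilon$ small enough, depending only on $P$, that
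$$\varepsilon^i|f(p_i)|>\sum_{j>i}\varepsilon^j|f(p_j)|\quad\text{for every regular }i.$$
If $\alpha<\beta$ first differ at a regular position $i$, then $G(q_\beta)-G(q_\alpha)$ has the sign of $f(p_i)$.

Since $a(P)\le K$, we can partition $\{1,\dots,M\}$ into intervals of two kinds: at most $e$ irregular singletons, and at most $K+e$ intervals of regular indices on which $f(p_i)$ has constant sign.

Let $w_t$ be the greatest length of a subsequence on which $G$ alternates weakly and whose words all agree outside the last $t$ intervals. Then $w_0=1$. To bound $w_t$, fix the letters outside the last $t$ intervals, and group the words by their letters in the first of these intervals. The groups are consecutive in lexicographic order.

- If that interval is an irregular singleton, there are two groups, so $w_t\le2w_{t-1}$.
- If it is regular, the ranges of $G$ on the groups are disjoint and monotonically ordered. So there is a group such that $G$ has one strict sign on all earlier groups and the opposite strict sign on all later groups. Hence $w_t\le w_{t-1}+2$.

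Every weakly alternating subsequence therefore has length at most $K'=2^e(2K+2e+1)$.

This bound survives small perturbations. Otherwise, normalize the offending affine functions to have unit coefficient vectors and pass to a limit. This would give a nonzero affine function alternating weakly on $K'+1$ of the points $q_\alpha$.

**Step 2: a sign rule.** Let $\omega$ be a word, $S$ an $e$-set of positions, and $j\notin S$ another position. For each $i\in S\cup\{j\}$, let $\alpha^i$ be a word that first differs from $\omega$ at position $i$. Put $\sigma_i=1$ if $\alpha^i>\omega$, and $\sigma_i=-1$ otherwise. As $\varepsilon\to0$,
$$\sigma_i\varepsilon^{-i}(q_{\alpha^i}-q_\omega)\to(1,p_i).$$
Consider the linear form with last coefficient $1$ that vanishes on these vectors for $i\in S$. It converges to the form taking $(1,x)$ to $F_S(x)$. So for small $\varepsilon$,
$$\alpha^j\text{ is above }\{\omega\}\cup\{\alpha^i:i\in S\}\iff\sigma_jF_S(p_j)>0.\tag{7}$$
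These are finitely many strict sign conditions, so they also hold in $P'$.

**Step 3: bounding $u(P')$.** Let $\Omega$ be the set of words of a uniform subsequence. We treat the case in which every word is above every $(e+1)$-set of smaller words. The other three cases follow by complementing all letters, which reverses the order, and by exchanging "above" and "below". The argument uses only (7) and is symmetric under these changes.

Fix $\omega\in\Omega$. Let $I^-$ be the set of positions at which some smaller word of $\Omega$ first differs from $\omega$. Define $I^+$ in the same way using larger words. Then $\omega_i=1$ on $I^-$ and $\omega_i=0$ on $I^+$.

Choose a witness $\alpha^i\in\Omega$ for each $i\in I^-\cup I^+$. In lexicographic order, the witnesses for $I^-$ come first, in increasing order of $i$. Then comes $\omega$, and then the witnesses for $I^+$, in decreasing order of $i$.

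By (7), $j$ is above the $e$-set $S$ in each of the following cases:

(i) $j\in I^+$, $S\subseteq I^+$ and $j<\min S$;

(ii) $j\in I^+$ and $S\subseteq I^-$;

(iii) $j\in I^-$, $S\subseteq I^-$ and $j>\max S$.

In (i) and (ii), $\alpha^j$ is the largest word involved, so (7) applies directly. In (iii), apply (7) with the roles of $\omega$ and $\alpha^j$ exchanged.

By (i) and (iii), both $I^+$ and $I^-$ index uniform subsequences of $P$. Hence $|I^\pm|\le u(P)$.

Define the *address* of $\omega$ to be the binary string obtained by restricting $\omega$ to $I^-\cup I^+$. Distinct words of $\Omega$ have distinct addresses. Indeed, if two words first differ at position $i$, they retain the same positions before $i$, and both retain $i$.

Suppose the address of $\omega$ contains $t$ occurrences of the consecutive pattern $10$. These give positions
$$i_1<j_1<i_2<j_2<\dots<i_t<j_t,\qquad i_s\in I^-,\quad j_s\in I^+.$$
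Fix an $e$-set $S\subseteq\{i_1,\dots,i_t\}$. By (ii), $F_S$ is positive at every $p_{j_s}$. Since $a(P)\le K$, at most $K$ of the indices $i_s$ are below $S$.

On the other hand, by (6), every $(e+1)$-subset of $\{i_1,\dots,i_t\}$ has a member below the rest. Double counting gives
$$\binom t{e+1}\le K\binom te,$$
so $t\le t_0:=e+(e+1)K$.

Every address therefore has the form $0^{a_0}1^{b_0}\cdots0^{a_{t_0}}1^{b_{t_0}}$, with all exponents between $0$ and $u(P)$. Hence $|\Omega|\le(u(P)+1)^{2t_0+2}$. ∎

Call a family in $\mathbb R^d$ *admissible* if every $d$ of its members meet in exactly one point and no vertex lies on $\{x_d=0\}$. Small perturbations preserve admissibility and do not change which subfamilies are one-sided.

**Proposition 9.** For $d\ge3$ and every integer $m\ge2$, there is an admissible family of $\operatorname{twr}_{d-1}(m)$ hyperplanes in $\mathbb R^d$ whose one-sided subfamilies have at most $m^{C_d}$ members.

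*Proof.* The sequence $(1,\dots,m)$ in $\mathbb R^1$ has $a\le2$ and $u=m$. Apply Lemma 8 to it $d-2$ times. We obtain a generic sequence $P$ of $\operatorname{twr}_{d-1}(m)$ points in $\mathbb R^{d-1}$ with $u(P)\le m^{C_d}$.

Write $p_i=(\bar p_i,y_i)$ with $\bar p_i\in\mathbb R^{d-2}$. For large $\rho$, let $H_i$ be the hyperplane
$$x_1+\langle\bar p_i,(x_2,\dots,x_{d-1})\rangle+\rho^{\,i}x_d=y_i.$$

Let $T$ be a $d$-set of indices, and take $\lambda$ as in (5). The vectors $(1,\bar p_i)$, $i\in T$, have rank $d-1$, and $\lambda$ spans their linear dependencies. For large $\rho$, the sum $\sum_{i\in T}\lambda_i\rho^i$ is nonzero and has the sign of $\lambda_{\max T}$. So the hyperplanes $H_i$, $i\in T$, meet in exactly one point. Combining their equations with coefficients $\lambda_i$ shows that this point satisfies
$$x_d\sum_{i\in T}\lambda_i\rho^i=1.$$

By (6), $x_d>0$ if $\max T$ is above the rest of $T$, and $x_d<0$ otherwise. A one-sided subfamily therefore gives a uniform subsequence of $P$. ∎

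This completes the proof of Theorem 2.

## 7. Upper bounds on $Q_{d,k}$

The following argument is sketched for $k=d$ in [EM].

**Lemma 10.** Let $A$ be an admissible family of $N\ge d$ hyperplanes whose one-sided subfamilies have at most $n$ members. Then $Q_{d,k}(N)\le n$ for all $1\le k\le d$.

*Proof.* Note that $n\ge d$. Choose an affine basis $z_1,\dots,z_d$ of $\{x_d=0\}$. For small $\delta>0$, let $A_i=z_i+\delta A$ for $1\le i\le k$. Suppose a $(k-1)$-flat $\pi$ satisfies $\mu_{A_i}(h)>n$ for all $i$ and all closed halfspaces $h\supseteq\pi$.

Then $\pi$ meets every $\operatorname{conv}V(A_i)$. Otherwise some closed halfspace containing $\pi$ would miss $V(A_i)$ and have $\mu_{A_i}=d-1$. So $\pi$ is spanned by points within $O(\delta)$ of $z_1,\dots,z_k$. Together with $z_{k+1},\dots,z_d$, these points span a hyperplane $H\supseteq\pi$ with a unit normal $\nu$ that tends to $(0,\dots,0,1)$ as $\delta\to0$.

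For small $\delta$, we have $\langle\nu,v\rangle>\langle\nu,w\rangle$ for all $v,w\in V(A)$ with $v_d>0>w_d$. The same then holds for $V(A_1)$. Consequently, one of the two closed halfspaces bounded by $H$ contains vertices of $A_1$ from at most one side of $\{x_d=0\}$. That halfspace has $\mu_{A_1}\le n$, a contradiction. ∎

Take $m=\lceil L\rceil$ in Proposition 9, keep $N$ of the hyperplanes, and apply Lemma 10. After adjusting $C_d$, this gives the upper bound in Theorem 1(b).

For $d=3,4$, [EM] supplies admissible families of $N$ hyperplanes whose one-sided subfamilies have size $O(\log N)$ and $O(\log\log N)$, respectively. These are the hyperplanes $\sum_{j=1}^d t_i^{\,j-1}x_j=y_i$, where $(t_i,y_i)$ is the Erdős–Szekeres cups–caps example for $d=3$, and the example of [EM, Theorem 1.5] for $d=4$. The last coordinate of each vertex is a nonzero divided difference of order $d-1$. Lemma 10 and the lower bound in Theorem 1(b) now give Theorem 1(c). ∎
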